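# MAT-freeness beyond reflection arrangements: restrictions, root posets and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Cuntz–Mücksch classification of MAT-free reflection arrangements to all restrictions, for every irreducible complex reflection group with five exceptions. We also show that MAT2-freeness does not imply inductive freeness, characterize all MAT-partitions by a graded poset generalizing the root poset, and show that neither MAT-freeness nor MAT2-freeness passes to localizations.

## 1. Introduction

### Previous results

MAT-free arrangements are built from the empty arrangement by the Multiple Addition Theorem [ABCHT]. MAT2-free arrangements are built by its generalization in [AT].

Cuntz and Mücksch [CM, Thms. 1.1, 1.2] proved that the two notions agree for irreducible complex reflection arrangements. There both are equivalent to inductive freeness, except that $\mathcal A(G_{32})$ is inductively free but not MAT2-free. They also found by computer that the restriction of $\mathcal A(E_6)$ to a hyperplane is not MAT2-free [CM, Ex. 3.11]. They asked:

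* Is every MAT-free (MAT2-free) arrangement inductively free? (Question 1.3)
* Can MAT-freeness be characterized by a partial order generalizing the root poset? (Problem 6.1)
* Do MAT-freeness and MAT2-freeness pass to localizations? (Problem 6.2)

Tran and Tsujie [TT] later showed that a graphic arrangement is MAT-free exactly when its graph is strongly chordal. Tran, Tran and Tsujie [TTT] solved the poset problem for graphic arrangements. Hoge and Röhrle [HR1] found arrangements with a free filtration that are not inductively free, but these are not MAT2-free [CM, §6]. To my knowledge, all three questions have remained open in general.

Amend, Hoge and Röhrle [AHR, Thm. 1.2] classified the inductively free restrictions. Let $\mathcal A^k_\ell(r)$ be defined by $x_1\cdots x_k\prod_{i<j\le\ell}(x_i^r-x_j^r)$. For irreducible $W$, the restriction $\mathcal A(W)^X$ is inductively free if and only if one of the following holds:

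* $\mathcal A(W)$ is inductively free;
* $W=G(r,r,n)$ and $\mathcal A(W)^X\cong\mathcal A^k_\ell(r)$ with $k\ge\ell-2$;
* $W$ is exceptional, $X\ne V$ and $\dim X\le3$.

### New results

Write $(W,T)$ for the restriction of $\mathcal A(W)$ to a subspace whose pointwise stabilizer has type $T$.

**Theorem A.** Let $W\subset GL(V)$ be an irreducible complex reflection group and let $X\in L(\mathcal A(W))$. If $W$ is one of $H_4,E_7,E_8,G_{31},G_{34}$, assume $X=V$. The following are equivalent.

1. $\mathcal A(W)^X$ is MAT-free.
2. $\mathcal A(W)^X$ is MAT2-free.
3. $\mathcal A(W)^X$ is inductively free and is none of
$$\mathcal A(G_{32}),\quad (E_6,A_1),\quad (G_{29},A_1),\quad (G_{33},A_1^2),\quad (G_{33},A_2).$$

The case $X=V$ is the main result of [CM]. The next theorem shows that the implication from MAT2-freeness to inductive freeness fails in general. It answers the MAT2 form of Question 1.3.

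**Theorem B.** Over every infinite field of characteristic $13$ there is a MAT2-free arrangement of rank $10$ that is not inductively free.

For an ordered partition $\pi=(\pi_1|\cdots|\pi_n)$ of $\mathcal A$, put $\operatorname{ht}H=k$ for $H\in\pi_k$. Call a partial order on $\mathcal A$ *admissible* if:

* **(P1)** minimal elements have height $1$, and every cover relation raises the height by exactly $1$;
* **(P2)** every order ideal $I$ is free and has exactly $|I\cap\pi_k|$ exponents $\ge k$, for each $k\ge1$.

Write $L\to H$ if $\operatorname{ht}L<\operatorname{ht}H$ and $L\cap H$ lies in a third hyperplane of height less than $\operatorname{ht}H$.

**Theorem C.** Over any infinite field, $\pi$ is a MAT-partition if and only if it has an admissible order. In that case the relations $L\to H$ generate the unique smallest admissible order, and its antichains are linearly independent. For the height partition of a Weyl arrangement, this order is the root poset.

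**Theorem D.** There is a MAT-free arrangement of $15$ hyperplanes in $\mathbb Q^6$ with a localization that is not MAT2-free.

Theorem C solves Problem 6.1. Theorem D answers both forms of Problem 6.2.

**Limitations.** I do not classify the proper restrictions for the five groups excluded in Theorem A. I do not settle Question 1.3 for MAT-free arrangements or in characteristic zero. Theorem A uses the cited results of [CM] and [AHR], some of which are computer-assisted. The new arguments use no computer calculation.

## 2. Preliminaries

Fields are infinite, which avoids the difficulty over finite fields found in [HR2]. We identify a hyperplane with a defining linear form.

A *flat* of $\mathcal A$ is the set of its members lying in a subspace of $V^*$, that is, a localization. A *pencil* is a flat of rank two, and a *triangle* is a pencil with three members. For $H\in\mathcal A$ put
$$h_{\mathcal A}(H)=|\mathcal A|-|\mathcal A^H|=1+\sum_{P\ni H}(|P|-2),$$
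where $P$ runs over pencils. For $H\notin\mathcal A$ put $h_{\mathcal A}(H)=h_{\mathcal A\cup H}(H)$. Deleting another member lowers $h(H)$ by at most one.

Let $S$ be the symmetric algebra of $V^*$ and let $D(\mathcal A)$ be the module of logarithmic derivations. We use three standard facts [OT, 4.37, 4.46, 4.41].

* **(F1)** Flats of free arrangements are free.
* **(F2)** If $\mathcal A$ and $\mathcal A\setminus H$ are free, then $h_{\mathcal A}(H)$ is an exponent of $\mathcal A$. Lowering it by one gives $\exp(\mathcal A\setminus H)$. Omitting it gives the exponents of the free arrangement $\mathcal A^H$.
* **(F3)** Let $H\notin\mathcal A$. In each pencil $P\ni H$ of $\mathcal A\cup H$ choose $x_P\ne H$, and put $b_H=\prod_Px_P^{|P|-2}$. Then $\deg b_H=h_{\mathcal A}(H)-1$, and $\theta(H)\in(H,b_H)$ for every $\theta\in D(\mathcal A)$.

Let $\mathcal A'$ be free with exponents $d_1\le\dots\le d_\ell$. A *MAT2-step* adds forms $H_s,\dots,H_\ell$ such that:

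* **(M1)** they are linearly independent;
* **(M2)** their span contains no member of $\mathcal A'$;
* **(M3)** $h_{\mathcal A'}(H_j)=d_j+1$ for $s\le j\le\ell$.

If $\mathcal A'\neq\emptyset$, one also requires $s>1$ and $d_{s-1}>0$. The result $\mathcal A$ is free, with $d_s,\dots,d_\ell$ each raised by one [AT, Thm. 1.4].

A *MAT-step* is the case $d_s=d_\ell$. A *MAT-partition* lists the successive MAT-steps starting from $\emptyset$. For it, (M3) says that $h_{\mathcal A_{<k}}(H)=k$ when $\operatorname{ht}H=k$, where $\mathcal A_{<k}$ consists of the members of height less than $k$.

Two observations allow us to read a construction backwards. By (M1) and (M2), we also have $h_{\mathcal A}(H_j)=d_j+1$. Moreover, undoing a step lowers every copy of the largest exponent.

### The cube arrangement

Assume the characteristic is not $2$. Take independent forms $w,p_1,p_2,p_3$, and put $v_T=w+\sum_{i\in T}p_i$ for $T\subseteq\{1,2,3\}$. Let $\mathcal G$ consist of the three $p_i$ and the eight $v_T$.

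View the $v_T$ as the vertices of a cube. The only pencils with more than two members are the twelve triangles $\{v_T,v_{T\cup i},p_i\}$, $i\notin T$, given by its edges. Hence
$$w,v_1,v_2,v_3\ \big|\ p_1,p_2,p_3\ \big|\ v_{12},v_{13},v_{23}\ \big|\ v_{123}\tag{2.1}$$
is a MAT-partition. For (M2) in the third block, evaluate at $p_i=1$, $w=-2$. Thus
$$\exp\mathcal G=(1,3,3,4),\qquad h_{\mathcal G}(v_T)=4,\qquad h_{\mathcal G}(p_i)=5.$$

## 3. Proof of Theorem A

The case $X=V$ is in [CM], and arrangements of rank at most two are MAT-free. We decide MAT-freeness and MAT2-freeness in all remaining cases. Comparison with the classification of [AHR] then gives the theorem.

### 3.1. The infinite series

Restrictions in type $A$ are again of type $A$. All other restrictions in the infinite series have the form $\mathcal A^k_\ell(r)$ with $r\ge2$ [OT, §6.4]. Let $\ell\ge3$.

**If $r=2$, the arrangement is MAT-free.** Use coordinates $y_0,\dots,y_{\ell-1}$ and set
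$$\operatorname{ht}(y_j\pm y_i)=j\pm i\quad(i<j),\qquad \operatorname{ht}y_m=\ell+m\quad(0\le m<k).$$
On the roots of $D_\ell$ these are the usual heights, which give a MAT-partition [ABCHT].

The forms $y_i,y_j$, when present, are higher than $y_j\pm y_i$. So (M3) for the roots is unaffected. For $y_m$, each pencil $\langle y_m,y_j\rangle$ contributes $1$, and contributes another $1$ if $j<m$. This gives $h=1+(\ell-1)+m$, as required.

The blocks of height less than $\ell$ are those of $D_\ell$. In each later block the forms have disjoint supports, and at most one of them is a coordinate. This gives (M1) and (M2).

**If $r\ge3$ and $k\ge\ell-2$, the arrangement is MAT-free.** Let $\zeta$ be a primitive $r$-th root of unity. For $i\le\ell-2$, $j>i$ and $1\le c\le r$, set
$$\operatorname{ht}x_i=(i-1)r+1,\qquad \operatorname{ht}(x_j-\zeta^cx_i)=(i-1)r+c.$$
The remaining forms make up the pencil $\langle x_{\ell-1},x_\ell\rangle$. In any order, give them the heights obtained by adding $(\ell-2)r$ to $1,1,2,3,\dots$.

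Let $x_i$ be the first variable of $H$, where $i\le\ell-2$. Each $m<i$ contributes $r$ to $h(H)$. If $H$ is a binomial this comes from $r$ triangles, and if $H=x_i$ it comes from one pencil of size $r+2$. For $H=x_j-\zeta^cx_i$, the pencil $\langle x_i,x_j\rangle$ contributes a further $c-1$. Nothing else contributes. For the last pencil, each $m\le\ell-2$ likewise contributes $r$, and the pencil itself supplies the rest. This proves (M3).

Condition (M1) is clear. For $i\le\ell-1$, the block of height $(i-1)r+1$ spans $\langle x_i,\dots,x_\ell\rangle$, while every lower form involves an earlier variable. For $i\le \ell-2$ and $c\ge2$, the block of height $(i-1)r+c$ vanishes at $x_i=1$, $x_j=\zeta^c$ $(j>i)$. If the earlier coordinates are generic, no lower form vanishes there. All other blocks are singletons. This proves (M2).

**If $r\ge3$ and $k\le\ell-3$, the arrangement is not MAT2-free.** A MAT2-free arrangement can be built one hyperplane at a time through free arrangements [CM, Lem. 3.13]. By (F1), so can its flats.

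The flat in the last three variables is $\mathcal A(G(r,r,3))$. Its exponents are $(1,r+1,2r-2)$, and all its members have $h=2r-1$. By (F2), none of its deletions is free.

### 3.2. The groups $G_{32}$, $F_4$ and $E_6$

The restriction of $\mathcal A(G_{32})$ to a hyperplane is isomorphic to $\mathcal A(G_{26})$ [OT, App. D], which is MAT-free by [CM].

Up to isomorphism, both hyperplane restrictions of $\mathcal A(F_4)$ consist of the following thirteen forms:
$$\begin{gathered}x,y,z\mid y+z,\ x-z\mid x+y,\ x+z\mid y-z,\ x+y+z\\ \mid x-y,\ x+y-z\mid x-y+z\mid x-y-z.\end{gathered}\tag{3.1}$$
Counting pencils gives (M3). The four blocks of size two vanish respectively at $(1,-1,1)$, $(1,-1,-1)$, $(-2,1,1)$ and $(1,1,2)$. In each case no earlier form vanishes there. So (3.1) is a MAT-partition.

The arrangement $(E_6,A_1)$ is not MAT2-free by [CM, Ex. 3.11].

For $(E_6,A_1^2)$, write $\mathcal A(E_6)$ as the forms $x_i\pm x_j$ $(i<j\le5)$ and $u\pm x_1\pm\dots\pm x_5$ with an even number of minus signs. Set $x_4=x_5=0$, $p_i=2x_i$ and $w=u-x_1-x_2-x_3$. This gives
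$$(E_6,A_1^2)=\mathcal G\cup\{p_i\pm p_j\}.$$

The $A_2^3$ model of $E_6$ shows that $(E_6,A_2)$ consists of $x_i-x_j$, $y_i-y_j$ and $x_i+y_j$, with indices at most $3$ and $\sum x_i=\sum y_i=0$. Put $w=y_2-y_3$ and $p_i=x_i+y_3$. Then
$$(E_6,A_2)=\mathcal G\cup\{p_i-p_j\}\cup\{w+v_{123}\}.$$

In these two cases, continue the first three blocks of (2.1) respectively by
$$v_{123},\ p_1-p_2,\ p_2-p_3\mid p_1-p_3,\ p_1+p_2\mid p_2+p_3\mid p_1+p_3,$$
$$v_{123},\ p_1-p_2,\ p_2-p_3\mid p_1-p_3,\ w+v_{123}.$$
Besides its pencils inside $\langle p_1,p_2,p_3\rangle$, each $p_i\pm p_j$ lies in two triangles given by face diagonals of the cube. The form $w+v_{123}$ lies in four triangles given by long diagonals. This gives (M3). For (M2) in the fourth block, evaluate at $p_i=1$, $w=-3$. In each fifth block, the span contains no earlier form. Both arrangements are therefore MAT-free.

Every parabolic subgroup of rank three in $E_6$ contains one of type $A_1^2$. By the symmetry of the cube, it remains to restrict $(E_6,A_1^2)$ to three hyperplanes.

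* Setting $p_3=0$ gives $\mathcal A^2_3(2)$.
* Setting $w=0$ gives the first five blocks of (3.1).
* Setting $p_1=p_2=x$ and $p_3=y$ gives an arrangement with MAT-partition
$$x,\ y,\ w+x\mid x+y,\ w+x+y\mid w,\ w+2x+y\mid w+y,\ w+2x\mid x-y.$$

### 3.3. The groups $G_{29}$ and $G_{33}$

We show that the four remaining restrictions are not MAT2-free. The following data come from the tables in [OT, App. C]. They can also be read off the equations given below.

| Arrangement | Exponents | Values of $h$ (number of members) |
|---|---|---|
| $(G_{29},A_1)$ | $1,9,11$ | $11\ (6),\ 13\ (12),\ 15\ (3)$ |
| $(G_{33},A_1^2)$ | $1,7,9$ | $9\ (3),\ 10\ (8),\ 11\ (6)$ |
| $(G_{33},A_2)$ | $1,6,7$ | $7\ (3),\ 8\ (9),\ 10\ (2)$ |
| $(G_{33},A_1)$ | $1,7,9,11$ | $11\ (12),\ 14\ (16)$ |

In each row the smallest value of $h$ equals the largest exponent $d$. Call the members attaining it *special*.

Suppose there is a MAT2-construction, and undo it. After $j$ deletions, all values of $h$ are at least $d-j$. So until the two largest exponents agree, each step deletes a single special member.

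**$(G_{29},A_1)$.** The members are the three coordinates $a,b,c$, the six special forms $a\pm b$, $a\pm c$, $b\pm c$, and the twelve forms obtained from $a\pm b\pm\sqrt{-1}\,c$ by permuting the variables [AHR, §4].

The first four backward steps delete $1,1,2,2$ members, with $h=11,10,9,8$ respectively. At those stages a nonspecial member has $h\ge13,12,11,9$. So exactly the six special members are deleted, and the exponents become $(1,7,7)$.

In the remaining arrangement of fifteen members, the restriction to a coordinate has six members and every other restriction has seven. Thus $h\in\{8,9\}$, and no further step is possible.

For $G_{33}$, use the forms $x_i-\zeta x_j$ $(i<j\le4)$ and $u+\sum_{i=1}^4\zeta_ix_i$, where $\zeta^3=\zeta_i^3=1$ and $\prod\zeta_i=1$.

**$(G_{33},A_1^2)$.** After two deletions the exponents are $(1,7,7)$. The next step needs two members with $h=7$. Both would be special, but only one special member remains.

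**$(G_{33},A_2)$.** Set $x_1=x_2=x_3=x$ and $x_4=y$. The special members are $u+y+3\zeta x$. After one deletion the exponents are $(1,6,6)$, so the next step must delete the other two. Their span contains the member $x$, contradicting (M2).

**$(G_{33},A_1)$.** The special members come from the twelve reflections commuting with the given one. They form an arrangement $\Psi$ of type $D_4$, with sixteen triangles.

The parabolic subgroups of rank three have types $A_1^3$, $A_1A_2$, $A_3$ and $G(3,3,3)$. In the last two, no reflection commutes with two others. It follows that a pencil containing two special members lies in $\Psi$. So while only special members are deleted, a special member has $h=7+t$, where $t$ counts its remaining triangles in $\Psi$.

The first three backward steps delete special members with $h=11$, then $10$, then $9,9$. No member with $h=7$ is available during these steps. The exponents are now $(1,7,8,8)$.

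The next step deletes two members with $h=8$. Either that step or the following one deletes a member with $h=7$. These three are also special, since a nonspecial member has $h\ge10$ after four deletions and $h\ge8$ after six.

These seven deletions destroy $4+3+2+2+1+1+0=13$ triangles. This leaves three triangles on five members. That is impossible, because two triangles share at most one member. ∎

## 4. Proof of Theorem B

We construct a MAT-free arrangement $\mathcal Z$ with a member $a$ such that $\mathcal Z$ cannot be dismantled through free arrangements while $a$ is kept. We then attach three copies of $\mathcal Z$ to $\mathcal G$ by parallel connection. The point counts are in the spirit of the finite field method; compare [Y].

### 4.1. The arrangement $\mathcal Z$

Let $\mathbb K$ be infinite of characteristic $13$, and put $\mathbb F=\mathbb F_{13}$. Choose a two-dimensional $\mathbb F$-subspace $U\subset\mathbb K$ and a linear surjection $\tau:U\to\mathbb F$.

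We work in the affine plane $u_1+u_2+u_3=0$. Let $\Pi$ and $\Pi_0$ be its sets of points with coordinates in $U$ and in $\mathbb F$, respectively. Applying $\tau$ to each coordinate maps $\Pi$ onto $\Pi_0$.

A *base line* is a line $\{f=c\}$ of $\Pi_0$, where $f$ is a linear form over $\mathbb F$. Its thirteen *lifts* are the lines $\{f=t\}$ over $\mathbb K$ with $t\in\tau^{-1}(c)$. They have the following properties.

* Two nonparallel lifts meet in a point of $\Pi$.
* A point $P\in\Pi$ lies on exactly one lift of each base line through $\tau(P)$, and on no other lift.
* A lift contains thirteen points of $\Pi$ above each point of its base line.

A set of lifts together with the line at infinity $z$ defines a central arrangement $\mathcal S$ in $\mathbb K^3$. A point of $\Pi$ on a lift $K\in\mathcal S$ is *private* if it lies on no other member. Let $\operatorname{pr}(K)$ count these points. Since $K$ has $169$ points in $\Pi$ and one at infinity,
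$$h_{\mathcal S}(K)=|\mathcal S|-170+\operatorname{pr}(K).\tag{4.1}$$

Let $\mathcal B$ consist of the $24$ base lines $u_i=c$ with $5\le c\le12$. This is an extended Shi arrangement of type $A_2$ modulo $13$. It covers every point of $\Pi_0$ except the origin. Define further base lines
$$L_i=\{u_i=5\}\in\mathcal B,\qquad M=\mathbb F\,(1,3,9),\qquad N=\mathbb F\,(1,9,3).$$

For $c=5,\dots,12$, the number of points of $\{u_i=c\}$ on no other line of $\mathcal B$ is
$$1,2,3,4,5,4,3,2.$$
The nonzero points of $M\cup N$ are the permutations of $(1,3,9)$, $(2,5,6)$, $(4,10,12)$ and $(7,8,11)$. Among these, only the permutations of $(1,3,9)$ lie on just one line of $\mathcal B$. Therefore, in $\mathcal B\cup\{M,N\}$:

* **(i)** each $L_i$ has exactly one private point, a permutation of $(5,4,4)$;
* **(ii)** every other line of $\mathcal B$ has at least two private points;
* **(iii)** for $i\ne j$, the point $L_i\cap L_j$, a permutation of $(5,5,3)$, lies on no third line.

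Let $\mathcal Z$ consist of $z$, all $312$ lifts of lines of $\mathcal B$, four lifts of $M$ and four lifts of $N$. Let $a$ be one of the four lifts of $M$.

**Lemma 4.1.** $\mathcal Z$ has a MAT-partition into $160$ blocks. The first has three members, all others have two, and $a$ lies in block $157$.

*Proof.* We first build $\mathcal B$ two lines at a time. At stage $d$, for $1\le d\le12$, we have the lines $u_i=c$ with $c$ in an integer interval $[m_i,n_i]$ of size $e_i$, where
$$e_i\le d,\qquad \sum e_i=2d,\qquad \sum(m_i+n_i)=(-1)^{d-1}.$$
Start with $[0,0]$, $[0,0]$ and the empty interval $[1,0]$. To pass from $d$ to $d+1$, extend two intervals by one, downwards if $d$ is odd and upwards if $d$ is even.

Choose the pairs cyclically, so that all sizes are $8$ at stage $12$. Then $\sum m_i=-11\equiv 15\pmod{13}$. After translating the whole construction, stage $12$ is $\mathcal B$.

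Consider a passage from $d\le11$ to $d+1$. By symmetry, assume that $d$ is odd and that intervals $1$ and $2$ are extended. Then $\sum m_i=2-d$.

The new line $u_1=m_1-1$ is concurrent with the old lines $u_2=m_2+i$ and $u_3=m_3+i'$ exactly when $i+i'\equiv d-1\pmod{13}$. Since $0\le i+i'\le2d-2$, this means $i+i'=d-1$. There are $e_2+e_3-d=d-e_1$ solutions. The same count applies to the other new line. The two new lines meet where $u_3=m_3+d$, and this point lies on no old line.

Now replace this passage by thirteen steps, each adding one lift of each new base line. Suppose $j$ of these steps have been made. The next lift of $u_1=m_1-1$ has
$$h=1+(13e_1+j)+13(d-e_1)=13d+j+1,$$
where $13e_1+j$ is the contribution at infinity. The other new lift has the same value. The two meet at a point on no earlier line. So these are MAT-steps.

The same argument builds the lifts of stage $1$, taking $d=0$ and including $z$ in the first step. After $156$ steps all lifts of $\mathcal B$ are present.

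Finally, add one lift of $M$ and one of $N$ at a time, beginning with $a$. After $j$ such steps, a new lift has $13-j$ private points, all above the origin. By (4.1) it has $h=157+j$. The two new lifts meet above the origin, at a point on no earlier line. ∎

Call a free subarrangement of $\mathcal Z$ a *state* if it contains $z$ and $a$ and has one of the following forms.

* **Type I.** It has all lifts of $\mathcal B$, $\alpha\ge1$ lifts of $M$ and $\beta\ge0$ lifts of $N$. Its exponents are $(1,156+\alpha,156+\beta)$.
* **Type II.** It has all lifts of $\mathcal B$ except $\lambda$ lifts of a single $L_i$, where $1\le\lambda\le13$. It has $\alpha\ge1$ lifts of $M$ and none of $N$. Its exponents are $(1,156,156+\alpha-\lambda)$.

The arrangement $\mathcal Z$ is a state. In every state, $a$ lies in a pencil with at least three members, for example above $(7,8,11)$.

**Lemma 4.2.** If $\mathcal S$ is a state, $K\in\mathcal S\setminus a$, and $\mathcal S\setminus K$ is free, then $\mathcal S\setminus K$ is a state.

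*Proof.* By (F2), $h_{\mathcal S}(K)$ is an exponent. This excludes $K=z$, since $h_{\mathcal S}(z)\ge|\mathcal S|-5>160$.

In type I, (4.1) forces $\operatorname{pr}(K)\in\{13-\beta,\,13-\alpha\}$. Lifts of $M$ have the first value and lifts of $N$ the second. By (F2), deleting one gives a state of type I. By (i) and (ii), a lift of a line of $\mathcal B$ has $\operatorname{pr}=13$ if that line is some $L_i$, and $\operatorname{pr}\ge26$ otherwise. So the only other possibility is that $\beta=0$ and $K$ lifts some $L_i$. This gives a state of type II.

In type II, (4.1) forces $\operatorname{pr}(K)\in\{13,\,13+\lambda-\alpha\}$. For $j\ne i$, lifts of $L_j$ have $\operatorname{pr}=13+\lambda$ by (i) and (iii), so they are excluded. Lifts of the lines in (ii) have $\operatorname{pr}\ge26$ and are also excluded. Thus $K$ lifts $M$ or $L_i$. In both cases $\operatorname{pr}(K)=13$, so (F2) lowers the exponent $156+\alpha-\lambda$. The result is a state of type II. ∎

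### 4.2. Gluing

Let $\mathcal C$ be an arrangement of forms in a space $E$, with three distinct marked members $v_1,v_2,v_3$. Let $T_1,T_2,T_3$ be two-dimensional spaces. Given states $\mathcal S_1,\mathcal S_2,\mathcal S_3$, place $\mathcal S_i$ in $\mathbb Kv_i\oplus T_i$ so that $a$ becomes $v_i$. Write $\mathcal C[\mathcal S]$ for the union of the four pieces in $E\oplus T_1\oplus T_2\oplus T_3$.

Each piece is a flat. Comparing $T_i$-components shows that every pencil with at least three members lies in one piece.

Put $\mathcal A=\mathcal G[\mathcal Z,\mathcal Z,\mathcal Z]$, marking the cube vertices $v_1,v_2,v_3$. It has rank $10$ and $971$ members.

**Lemma 4.3.** $\mathcal A$ is MAT2-free.

*Proof.* In step $1$, add $w$ and the first blocks of the three copies of $\mathcal Z$. In step $k$, for $2\le k\le157$, add their $k$-th blocks. These are MAT-steps. The exponents are now $1,1,1,1$ and six copies of $157$. The first block of (2.1) is present.

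For $k=158,159,160$, add the three $k$-th blocks together with block $k-156$ of (2.1). Values of $h$ are computed within the pieces, so (M3) holds. The six large exponents rise each time, and the four small ones become
$$(1,2,2,2),\qquad(1,3,3,3),\qquad(1,3,3,4).$$
Each time, the raised exponents form a final segment of the ordered list.

For (M1) and (M2), pass to the quotient by the six new forms from the copies of $\mathcal Z$. This quotient is identified with $E$. Every earlier member of the $i$-th copy becomes a nonzero multiple of $v_i$. Both conditions therefore follow from those for (2.1). ∎

**Lemma 4.4.** Suppose that each $v_i$ lies in a triangle of $\mathcal C$, and that no pencil of $\mathcal C$ with at least three members contains two marked members. If $\mathcal C[\mathcal S]$ is inductively free, then there are an unmarked $H\in\mathcal C$ and states $\mathcal S'_i$ such that:

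* $h_{\mathcal C}(H)$ is an exponent of $\mathcal C$;
* both $(\mathcal C\setminus H)[\mathcal S']$ and $\mathcal C^H[\mathcal S']$ are inductively free.

*Proof.* Choose a member $H$ whose deletion and restriction are inductively free.

We first show that $H\neq v_i$. Take a triangle of $\mathcal C$ through $v_i$, and a pencil of $\mathcal S_i$ through $v_i$ with $n+1\ge3$ members. Their union is a flat of rank three. It is supersolvable with nonzero exponents $(1,2,n)$, and in it $h(v_i)=n+1$. By (F1) and (F2), deleting $v_i$ destroys freeness.

If $H\in\mathcal S_i\setminus v_i$, then $\mathcal S_i\setminus H$ is a state by (F1) and Lemma 4.2. We then repeat the argument with this smaller arrangement. Eventually $H$ is an unmarked member of $\mathcal C$.

Now (F1) and (F2) show that $h_{\mathcal C}(H)$ is an exponent. The marked members stay distinct modulo $H$, so the restriction is $\mathcal C^H[\mathcal S']$. ∎

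### 4.3. $\mathcal A$ is not inductively free

Consider
$$\mathcal R=\mathcal G^{v_{123}}=\{p_1,\ p_2,\ p_3,\ p_1+p_2,\ p_1+p_3,\ p_2+p_3,\ p_1+p_2+p_3\}.$$
Its exponents are $(1,3,3)$ by (F2). Its marked members are the three $p_i+p_j$, and it satisfies the hypotheses of Lemma 4.4. All four unmarked members have $h=4$. Hence **no $\mathcal R[\mathcal S]$ is inductively free**.

Suppose $\mathcal A$ is inductively free, and apply Lemma 4.4 to $\mathcal G$. Since $h_{\mathcal G}(p_i)=5$, the member $H$ is an unmarked vertex of the cube. It is not $v_{123}$, by the previous paragraph. Up to symmetry, $H=w$ or $H=v_{12}$.

The arrangement $\mathcal G\setminus H$ has exponents $(1,3,3,3)$ and again satisfies the hypotheses of Lemma 4.4. In it, the three cube neighbours of $H$ have $h=3$, and all other members have $h=4$. A second application of the lemma therefore selects an unmarked neighbour of $H$.

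The vertex $w$ has no unmarked neighbour. The only unmarked neighbour of $v_{12}$ is $v_{123}$, and $(\mathcal G\setminus v_{12})^{v_{123}}=\mathcal R$. Both cases are contradictory. Together with Lemma 4.3, this proves Theorem B. ∎

## 5. Proof of Theorem C

We use the following consequence of (P2). Let $H$ be maximal in an ideal $I$, with $\operatorname{ht}H=k$. Passing from $I\setminus H$ to $I$ changes one exponent from $k-1$ to $k$. By (F2), and by comparing dimensions in degree $k-1$,
$$h_I(H)=k,\quad\text{and some }\theta\in D(I\setminus H)\text{ of degree }k-1\text{ is not in }D(I).\tag{5.1}$$

In Steps 1 and 2, let $\pi$ be a MAT-partition and let $\le$ be the order generated by $\to$.

**Step 1: (P2) holds.** Let $I$ be an ideal. The sets $I\cap\pi_k$ inherit (M1) and (M2). They also inherit (M3), because every lower member contributing to $h(H)$ satisfies $L\to H$.

It remains to show that no height is skipped. Suppose $H\in I\cap\pi_k$ and $I\cap\pi_{k-1}=\emptyset$, with $k\ge2$ minimal. Then $I_{<k}$ is MAT-free with all exponents at most $k-2$. Since $\deg b_H=k-1$, (F3) gives $D(I_{<k})=D(I_{<k}\cup H)$.

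This is false. If $Q$ is the product of the forms in $I_{<k}$ and $\partial$ is a constant derivation with $\partial(H)\ne0$, then $Q\partial$ lies only in the first module. So the nonempty sets $I\cap\pi_k$ form a MAT-partition, which gives (P2).

**Step 2: (P1) holds.** By (M3), a member of height at least two is not minimal. Let $H$ cover $L$, so that $L\to H$. Put $j=\operatorname{ht}L$ and
$$J=\{K:K<H\}\setminus\{L\}.$$
Both $J$ and $J\cup L$ are ideals, and $h_J(H)=\operatorname{ht}H-1$. By (5.1) and (F3), there is $\theta\in D(J)$ of degree $j-1$ with
$$\theta(L)\equiv b_L\pmod L.$$

Let $P$ be the set of members of $J$ in the span of $L$ and $H$, and put $m=|P|\ge1$. Choose coordinates $x,y,\dots$ with $x\in P$ and $\langle x,y\rangle=\langle L,H\rangle$. Let $F$ be the product of the forms in $P\setminus x$.

The module $D(P)$ has a basis consisting of $x\partial_x+y\partial_y$, $F\partial_y$ and the other partial derivatives. Let $g$ be the coefficient of $F\partial_y$ in $\theta$. For $K\in\{L,H\}$ we have
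$$\theta(K)\equiv c_K\,g\,x^{m-1}\pmod K$$
with a nonzero constant $c_K$.

Modulo $L$, the polynomial $b_L$ is not divisible by $x^m$. Hence $g\notin(x,y)$, and so $\theta(H)\not\equiv0\pmod H$. Now (F3) gives
$$j-1\ \ge\ h_J(H)-1=\operatorname{ht}H-2.$$
Since $\operatorname{ht}H>j$, we conclude that $\operatorname{ht}H=j+1$.

**Step 3: the converse, and antichains.** This step reverses the argument of [ABCHT]. Take any admissible order. Let $C$ be a nonempty set of maximal elements of an ideal $I$, and put $J=I\setminus C$.

For $H\in C$, applying (5.1) to $J\cup H$ gives $h_J(H)=\operatorname{ht}H$. Form $b_H$ with respect to $J$, and define
$$\varphi:D(J)\longrightarrow\bigoplus_{H\in C}S/(H),\qquad \theta\longmapsto\big(\theta(H)/b_H\big)_H.$$
Applying (5.1) to $I$ gives, for each $H\in C$, a derivation whose image is a nonzero constant in the $H$-component and zero elsewhere. So $\varphi$ is surjective.

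Let $c$ be the rank of $C$, and let $J_0$ consist of the members of $J$ in the span of $C$. Localize at the prime ideal $\mathfrak p$ generated by $C$. The target of $\varphi$ then needs $|C|\ge c$ generators, and the source becomes $D(J_0)_{\mathfrak p}$.

By (F1), $D(J_0)$ is free of rank $\ell=\dim V$. It has a basis containing $\ell-c$ constant derivations that annihilate $C$. If $J_0\ne\emptyset$, the basis can also be chosen to contain the Euler derivation in the variables spanning $C$. All these derivations lie in the kernel of $\varphi_{\mathfrak p}$.

Surjectivity therefore forces $|C|=c$ and $J_0=\emptyset$. In particular, antichains are independent. Taking $I=\mathcal A_{<k+1}$ and $C=\pi_k$ gives (M1)–(M3), so $\pi$ is a MAT-partition.

**Step 4: minimality.** Let $\preceq$ be admissible, and let $L\to H$ with $\operatorname{ht}H=k$. If $L\not\preceq H$, the ideal $I$ generated by $H$ lies in $(\mathcal A_{<k}\setminus L)\cup H$. Then $h_I(H)<k$, contradicting (5.1). So every admissible order contains $\le$.

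The root poset is admissible by [ABCHT, Thm. 1.1]. Conversely, each of its covers has the form $\gamma<\gamma+\alpha$ with $\alpha$ simple, and then $\gamma\to\gamma+\alpha$. So the root order equals $\le$. ∎

## 6. Proof of Theorem D

Introduce new variables $s,t$ and put
$$\mathcal A=\mathcal G\cup\{s,\ t,\ s+w,\ t+v_1\}.$$
Add $s,t$ to the first block of (2.1), and add $s+w,\ t+v_1$ to the second. The only new pencils with more than two members are $\{w,s,s+w\}$ and $\{v_1,t,t+v_1\}$, so (M3) holds.

The enlarged second block is independent. It vanishes at $p_i=0$, $w=1$, $s=t=-1$, where no member of the first block vanishes. The later blocks are unaffected. Hence $\mathcal A$ is MAT-free, with exponents $(1,2,2,3,3,4)$.

The flat in $\langle w,p_1,p_2+p_3,s,t\rangle$ has nine members. It consists of the triangle $\{w,v_1,p_1\}$ with one further triangle attached at each member:
$$\{w,s,s+w\},\qquad\{v_1,t,t+v_1\},\qquad\{p_1,v_{23},v_{123}\}.$$
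This is the graphic arrangement of the $3$-sun, one of the obstructions in [TT]. It is supersolvable with nonzero exponents $(1,2,2,2,2)$.

The last step of a MAT2-construction of this flat would consist of four members with $h=2$. By (M1) and (M2), no two of them could lie in a common triangle. But all members with $h=2$ lie in the three attached triangles. So the flat is not MAT2-free. ∎
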